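# On Decentralised Enforcement via Fusion Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decentralised enforcement entrusts a correctness property to several monitors, each of which sees part of an execution and casts a vote. A fusion rule turns the votes into a decision to release or suppress an action. The existence of suitable monitors is known to be decidable for a few rules, such as conjunction, and undecidable for exclusive-or. We settle its decidability for every finite fusion rule, any number of monitors and every prescribed pattern of inclusions between their views. When the architecture satisfies an effectively checkable condition, the problem is in polynomial time and finite-state monitors can be synthesised. Otherwise it is undecidable, for both arbitrary and finite-state monitors. For total Boolean-valued rules and unconstrained views, the decidable rules are exactly the decision lists; in particular, majority voting is undecidable.

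**Keywords and phrases:** Decentralised Supervisory Control, Fusion Rules, Monitor Synthesis, Decidability

## 1 Introduction

Decentralised supervision [2, 15] is a technique for keeping a system within its specification when no single site observes all of its behaviour. Each site runs a *monitor* that sees a subset of the system's actions, its *view*. When the system proposes an action, the monitors vote without consulting one another, and a *fusion rule* determines whether the action is released or suppressed. The designer must find monitors that suppress every incorrect action and no correct one.

Whether such monitors exist depends on the rule, and the question has mostly been studied one rule at a time. It is decidable for conjunction [2, 15], for disjunction [11, 19], for conditional decisions [20] and for each level of the inference hierarchy of Kumar and Takai [5]. Yin [18] recently raised the question for arbitrary finite rules. He proved it undecidable for the exclusive-or of two votes, and pointed to monotonicity as the reason behind the positive results. This leaves open *which* rules are decidable. It also leaves open what is gained when some monitors see everything that certain others see, as happens in layered systems. We answer both questions, with the following contributions:

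**Classification:** We give a decidable condition on architectures, *linkedness* (Definition 6), and prove that it separates the decidable architectures from the undecidable ones (Theorem 8).

**Synthesis:** For linked architectures, we decide the existence of monitors in polynomial time and construct finite-state ones from modal formulas (Theorem 11).

**Undecidability:** For every other architecture, we prove undecidability even over fixed alphabets in which the views may overlap heavily (Theorem 14).

**Expressiveness:** With unconstrained views and two verdicts, the decidable total rules are the decision lists (Theorem 18). Every decidable rule of this kind, total or not, is subsumed by a finite level of the inference hierarchy, whereas membership in the union of the levels is undecidable (Theorem 21).

Our setup is chosen for generality. Rules may be partial, which covers architectures that forbid conflicting votes, and they may return more than two verdicts. Inclusions between views are part of the architecture because they matter: the same rule can be undecidable in general and decidable once two inclusions are guaranteed (Examples 7 and 19).

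**Structure of the paper:** Section 2 fixes notation, and Section 3 defines the decision problems. Section 4 introduces linkedness and states the dichotomy, whose two halves are the subject of Sections 5 and 6. Section 7 makes the criterion explicit for unconstrained views. Section 8 concludes and compares our results with earlier ones. The appendix contains the remaining proofs.

## 2 Preliminaries

**The Traces:** System behaviour is described by words over a finite alphabet $\Sigma$ of actions. For $\Sigma'\subseteq\Sigma$, the projection $P_{\Sigma'}$ erases the letters outside $\Sigma'$. We write $\mathrm{Pref}(L)$ for the prefix closure of $L$. Regular languages are given by nondeterministic automata unless stated otherwise. A map from words to a finite set is *finite-state* if the preimage of every value is regular. A set of $n$-tuples of equally long words over an alphabet $\Gamma$ is *synchronous* if it is regular when read as a language over $\Gamma^n$.

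**The Architectures:** We assume $n\ge1$ monitors, indexed by $[n]=\{1,\dots,n\}$. Monitor $i$ has a finite non-empty set $D_i$ of *votes*, and $D=D_1\times\dots\times D_n$. There is also a finite non-empty set $C$ of *verdicts*.

**Definition 1 (Architecture).** An architecture $\mathcal A=(\preceq,f)$ consists of a preorder $\preceq$ on $[n]$ and a partial function $f:D\rightharpoonup C$, its *fusion rule*. It is *flat* if $\preceq$ is equality. ∎

The intended reading of $i\preceq j$ is that monitor $j$ sees everything that monitor $i$ sees. A *sort* is a downward closed set $I\subseteq[n]$, such as ${\downarrow}j=\{i\mid i\preceq j\}$. For $x,y\in D$, we write $x\equiv_I y$ when $x_i=y_i$ for all $i\in I$.

**Example 2.** Let every $D_i$ and $C$ be $\{0,1\}$. Besides conjunction $f_\wedge$ and exclusive-or $f_\oplus$ on two votes, we shall consider two further rules. The *threshold* rule $f_{k,n}$ returns $1$ when at least $k$ of the $n$ votes are $1$. The *selector* rule $f_{\mathrm{sel}}(x_1,x_2,x_3)$ returns $x_2$ if $x_1=0$ and $x_3$ otherwise. ∎

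## 3 A Model for Decentralised Enforcement

**Definition 3 (Instances and Solutions).** An *instance* for $\mathcal A$ consists of an alphabet $\Sigma$, views $\Sigma_1,\dots,\Sigma_n\subseteq\Sigma$ such that $i\preceq j$ implies $\Sigma_i\subseteq\Sigma_j$, and pairwise disjoint regular languages $L_c\subseteq\Sigma^*$ for $c\in C$. Write $P_i$ for $P_{\Sigma_i}$. A *solution* is a tuple of monitors $m_i:\Sigma_i^*\to D_i$ such that
$$f\bigl(m_1(P_1(w)),\dots,m_n(P_n(w))\bigr)=c\qquad\text{for all }c\in C\text{ and }w\in L_c.$$
The problem $\mathrm{Sol}(\mathcal A)$ asks whether a given instance has a solution. The problem $\mathrm{FSol}(\mathcal A)$ asks whether it has one in which every monitor is finite-state. ∎

Flat architectures place no constraint on the views, and so give the problem usually studied in the literature.

Enforcement fits this definition as follows. Let $C=\{0,1\}$. We are given a plant $G$ and a specification $K\subseteq G$, both non-empty prefix-closed languages presented by deterministic automata, together with views and a set of *controllable* actions. Each controllable action has its own $n$ monitors, which vote whenever the plant proposes it. Verdict $1$ releases the action. Verdict $0$ suppresses it, leaving the plant and the monitors where they are.

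The *enforcement problem*, also known as decentralised supervisory control, asks for monitors under which the surviving traces are exactly those of $K$. They exist if and only if no uncontrollable action leads from $K$ to $G\setminus K$ and, for each controllable $a$, the instance
$$L_1=\{w\in K\mid wa\in K\},\qquad L_0=\{w\in K\mid wa\in G\setminus K\}\tag{1}$$
has a solution [12, Theorem 2.3]. Conversely, every non-empty instance has the form (1): take a fresh unobserved action $a$ as the only controllable one, and let $G=\mathrm{Pref}((L_0\cup L_1)a)$ and $K=\mathrm{Pref}(L_0\cup L_1a)$.

**Example 4.** A device alternately borrows ($b$) and returns ($r$) a resource, and may shut down only when it holds nothing. Monitor 1 sees $b$ and monitor 2 sees $r$. The instance for shutting down has $L_1=(br)^*$ and $L_0=(br)^*b$. It is solvable under $f_\oplus$: monitor 1 votes the parity of its count, and monitor 2 votes the opposite of the parity of its own. It is not solvable under $f_\wedge$. Every local observation occurs in $L_1$, so both monitors would always have to vote $1$. ∎

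## 4 Linkedness

Our criterion concerns the ways in which the monitors can combine two solutions using only what they see. For $B\subseteq\mathrm{dom}f$, let $B^{(2)}$ be the set of pairs $(x,y)\in B^2$ with $f(x)=f(y)$. Let $\pi_1,\pi_2:B^{(2)}\to B$ be the two projections.

**Definition 5 (Local Maps and Reducts).** A map from $B$ or from $B^{(2)}$ into $\mathrm{dom}f$ is *local* if

1. its result has the same verdict as its arguments, and
2. for every $j$, coordinate $j$ of its result depends only on the coordinates $i\preceq j$ of its arguments.

A set $B\subseteq\mathrm{dom}f$ is a *reduct* if there is a local map $\rho:\mathrm{dom}f\to B$. ∎

The second condition says equivalently that the map preserves $\equiv_I$ for every sort $I$. Local maps are closed under composition.

**Definition 6 (Linked Architecture).** Two local maps $g,h:B^{(2)}\to B$ differ by a *move of monitor $i$* if
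$$g(x,y)_j=h(x,y)_j\qquad\text{whenever }i\not\preceq j\text{ or }x_i=y_i.$$
An architecture is *linked* if, for some reduct $B$, a finite sequence of moves leads from $\pi_1$ to $\pi_2$. ∎

A move changes only the votes of monitor $i$ and of the monitors above it, and only where the two arguments disagree on the vote of $i$. All the objects involved are finite, so linkedness can be decided by exhaustive search.

**Example 7.** The flat architecture with rule $f_\wedge$ is linked. With $B=D$, the maps
$$(x_1,x_2),\quad(x_1{\wedge}y_1,\;x_2),\quad(x_1{\wedge}y_1,\;x_2{\wedge}y_2),\quad(x_1{\wedge}y_1,\;y_2),\quad(y_1,y_2)$$
are local, and consecutive ones differ by a move.

If $1\preceq2\preceq\dots\preceq n$, then every rule is linked. Let $h_k(x,y)$ be $y$ when $x$ and $y$ differ in one of their first $k$ coordinates, and $x$ otherwise. Then $h_0=\pi_1$, $h_n=\pi_2$, and $h_{k-1},h_k$ differ by a move of monitor $k$.

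Finally, $f_{\mathrm{sel}}$ is linked when $1\preceq2$ and $1\preceq3$. Resetting the unselected vote to $0$ is then a local map. On its image, $x_1=y_1$ and $f(x)=f(y)$ imply $x=y$, so one move of monitor 1 leads from $\pi_1$ to $\pi_2$. ∎

Our main result is that this condition is the only source of decidability.

**Theorem 8 (Dichotomy).** *If $\mathcal A$ is linked, then $\mathrm{Sol}(\mathcal A)$ and $\mathrm{FSol}(\mathcal A)$ coincide and are decidable in polynomial time. Otherwise $\mathrm{Sol}(\mathcal A)$ is $\Pi^0_1$-complete and $\mathrm{FSol}(\mathcal A)$ is $\Sigma^0_1$-complete.*

**Proof.** The two cases are Theorems 11 and 14 below. ∎

**Corollary 9 (Enforcement).** *Let $C=\{0,1\}$. The enforcement problem for $\mathcal A$ is decidable in polynomial time if $\mathcal A$ is linked, and undecidable otherwise.*

**Proof.** Apply Theorem 8 to the two translations of Section 3. ∎

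The dichotomy also holds in the formulation of [18], where $L_0\cup L_1$ must be prefix-closed. To see this, add a fresh end marker $e$ to every view and replace the languages by $L_1'=L_1e$ and $L_0'=\mathrm{Pref}((L_0\cup L_1)e)\setminus L_1'$. Until they see $e$, the monitors vote according to a fixed tuple with verdict $0$. Such a tuple exists whenever $\mathcal A$ is not linked, because a rule that never returns $0$ has a reduct with at most one element.

## 5 Synthesising Local Monitors

A solution must choose a vote for each of infinitely many observations, and these choices constrain one another. We show that in a linked architecture they can be made by a fixed amount of reasoning about what the monitors know. For this it helps to forget that traces are words.

**Definition 10 (Frame).** A *frame* consists of a non-empty set $W$ of points, a labelling $\lambda:W\to C$ and an equivalence $\equiv_I$ on $W$ for each sort $I$. We require that $\equiv_\emptyset$ relates all points and that $\equiv_J$ refines $\equiv_I$ whenever $I\subseteq J$. A *solution* of the frame is a map $s:W\to\mathrm{dom}f$ such that $f(s(w))=\lambda(w)$ for all $w$, and $w\equiv_Iv$ implies $s(w)\equiv_Is(v)$. ∎

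A non-empty instance yields a frame with $W=\bigcup_cL_c$, in which the words of $L_c$ have label $c$. Two words are $\equiv_I$-equivalent when they have the same image under $P_I$, the projection onto $\bigcup_{i\in I}\Sigma_i$. Since $P_{{\downarrow}i}=P_i$, solutions of the instance and of its frame correspond through $s(w)_i=m_i(P_i(w))$.

We describe points with the modal formulas
$$\varphi::=c\;\mid\;\neg\varphi\;\mid\;\varphi\wedge\varphi\;\mid\;[I]\varphi,$$
where $c$ holds at the points labelled $c$, and $[I]\varphi$ holds at $w$ if $\varphi$ holds at every $v\equiv_Iw$. A *definable family* assigns to every point of every frame a value from a fixed finite set. For each value there must be one formula that holds, in all frames, exactly where that value is assigned.

We also need finite certificates of unsolvability. Consider a tree whose nodes are labelled by verdicts and whose edges are labelled by sorts. It is a frame, in which two nodes are $\equiv_I$-equivalent when every edge label on the path between them contains $I$. An *obstruction* is a finite tree of this kind that has no solution. A *match* of a tree in a frame maps nodes to points with the same label, and the endpoints of each edge labelled $I$ to $\equiv_I$-equivalent points. Composing a match with a solution of the frame gives a solution of the tree.

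**Theorem 11 (Synthesis).** *Let $\mathcal A$ be linked. Every solvable instance has a finite-state solution, which can be computed from the instance. Moreover, $\mathrm{Sol}(\mathcal A)$ is decidable in polynomial time.*

**Proof.** We use Propositions 12 and 13, stated below. Empty instances are trivially solvable. In the frame of any other instance, each formula defines a computable regular language: if $\varphi$ defines $L$, then $[I]\varphi$ defines $W\setminus P_I^{-1}(P_I(W\setminus L))$.

Suppose that the instance is solvable, and let $s$ be the family of Proposition 12. For fixed $i$, the regular languages $P_i(\{w\mid s(w)_i=d\})$, with $d\in D_i$, are pairwise disjoint. Determinising their automata gives a monitor $m_i$ that votes $d$ on the language for $d$, and casts a fixed vote elsewhere. These monitors form a solution.

To decide solvability, we look for a match of each of the finitely many obstructions of Proposition 13. Root the obstruction, and for each node $v$ put
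$$H_v=L_{\lambda(v)}\cap\bigcap_{v'}P_{I(v')}^{-1}\bigl(P_{I(v')}(H_{v'})\bigr),$$
where $v'$ ranges over the children of $v$ and $I(v')$ labels the edge to $v'$. A match exists exactly when the language at the root is non-empty. Projections and their inverses add no states to a nondeterministic automaton, and the number of intersections is fixed. The automaton at the root therefore has polynomial size. ∎

**Proposition 12 (Definability).** *If $\mathcal A$ is linked, there are a definable family $s$ and a formula $\psi$ such that $s$ is a solution of every solvable frame, and $\psi$ holds at a point exactly when its frame is solvable.* ∎

**Proposition 13 (Finite Obstructions).** *If $\mathcal A$ is linked, there is a finite set $\mathcal O$ of obstructions such that a frame is unsolvable exactly when some member of $\mathcal O$ has a match in it.* ∎

The difficulty in Proposition 12 comes from nested views. Changing the vote of a monitor on one observation may affect the votes of better informed monitors on infinitely many observations, and those changes must be coordinated. Our construction keeps a list of candidate vote tuples at every point, and removes the first move of the sequence in four stages:

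1. It solves, recursively, the subproblems in which the votes of the moving monitor and of those below it are fixed.
2. It uses these solutions to split the move into a part that depends only on those votes, followed by changes confined to better informed monitors.
3. It shrinks the lists until the first part acts as a permutation.
4. It cancels this permutation.

The sequence may become longer, but the new changes occur higher in the order, so the process terminates. At that point $\pi_1=\pi_2$, and no list offers a choice.

## 6 Undecidable Architectures

Call a choice of views *exact* if $\Sigma_i\subseteq\Sigma_j$ holds precisely when $i\preceq j$, and every view has at least two actions. Exact views always exist: take $\Sigma_j=\{a_i,b_i\mid i\preceq j\}$. In general, they need not give any monitor an action of its own. For example, four monitors that each miss a different one of four actions have exact views for a flat architecture.

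**Theorem 14 (Undecidability).** *If $\mathcal A$ is not linked, then $\mathrm{Sol}(\mathcal A)$ is $\Pi^0_1$-complete and $\mathrm{FSol}(\mathcal A)$ is $\Sigma^0_1$-complete. This remains true when the alphabet and any exact views are fixed in advance.*

The proof passes through an idealised problem in which each monitor receives its own word. Let $(R_c)_{c\in C}$ be pairwise disjoint synchronous relations over some alphabet $\Gamma$, with tuples written $\chi=(\chi_1,\dots,\chi_n)$.

- The family is *strongly solvable* if there are finite-state maps $\mu_i:\Gamma^*\to D_i$ with $f(\mu_1(\chi_1),\dots,\mu_n(\chi_n))=c$ for all $c$ and $\chi\in R_c$.
- It is *weakly solvable* if, for every $\ell\ge1$, there is a map $\mu:(\Gamma^\ell)^n\to D$ such that $\mu(\chi)_j$ depends only on $(\chi_i)_{i\preceq j}$, and $f(\mu(\chi))=c$ whenever $\chi\in R_c\cap(\Gamma^\ell)^n$.

**Proposition 15 (Private Channels).** *Fix an alphabet and exact views. From a family $(R_c)$ one can compute an instance over these views with two properties. If the family is strongly solvable, the instance has a finite-state solution. If the instance has a solution, the family is weakly solvable.* ∎

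**Proposition 16 (Separation).** *Suppose that $\mathcal A$ is not linked. From a deterministic Turing machine $M$ one can compute a family $(R_c)$ that is strongly solvable if $M$ rejects the empty input, and is not weakly solvable if $M$ accepts it.* ∎

**Proof of Theorem 14.** By compactness, an instance is unsolvable exactly when finitely many of its words already admit no consistent votes. Hence $\mathrm{Sol}(\mathcal A)$ is in $\Pi^0_1$. Checking a given tuple of finite-state monitors amounts to checking inclusions of regular languages, so $\mathrm{FSol}(\mathcal A)$ is in $\Sigma^0_1$.

The two propositions map accepting machines to unsolvable instances, and rejecting machines to instances with finite-state solutions. The sets of accepting and of rejecting machines are effectively inseparable. Any recursively enumerable set that contains one and avoids the other is therefore creative, and hence $\Sigma^0_1$-complete [14]. Apply this to the machines whose instance is unsolvable, and to those whose instance has a finite-state solution. ∎

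## 7 Alternative Characterisations for Flat Architectures

In this section architectures are flat and $C=\{0,1\}$. We put $\Delta=\sum_i|D_i|$.

**Definition 17 (Decision List, after [13]).** A *decision list* is a sequence of tests $(i_l,d_l,c_l)$, for $1\le l\le\Delta$, in which every pair $(i,d)$ with $d\in D_i$ occurs once. A tuple $x$ *passes* test $l$ if $x_{i_l}=d_l$. The list denotes the total rule that maps $x$ to the verdict $c_l$ of the first test that $x$ passes. ∎

**Theorem 18 (Decision Lists).** *Every decision list is linked, and every linked rule is a restriction of a decision list. Hence, for a total rule, $\mathrm{Sol}(\mathcal A)$ is decidable if and only if the rule is a decision list.* ∎

**Example 19.** In a decision list, the vote in the first test determines the verdict on its own. No vote does so in $f_\oplus$, in $f_{\mathrm{sel}}$, or in $f_{k,n}$ with $1<k<n$, so all of these rules are undecidable. In particular, majority voting among three monitors is undecidable although it is monotone.

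For two monitors, monotonicity is the right criterion: a total rule is a decision list exactly when it is monotone for some linear orders on $D_1$ and $D_2$. Given such orders, let $x_1$ be the greatest vote of monitor 1 and $x_2$ the least vote of monitor 2. Either $f(x_1,x_2)=1$ and $x_1$ forces verdict $1$, or $f(x_1,x_2)=0$ and $x_2$ forces verdict $0$. Remove the forcing vote and repeat. Conversely, give the vote in test $l$ the weight $\pm(\Delta+1-l)$, positive when $c_l=1$. The verdict is then $1$ exactly when the two weights have a positive sum. ∎

We next relate decidable rules to inference. The following sequence is that of Kumar and Takai [5], whose levels agree with our depth up to an additive constant.

**Definition 20 (Inference Depth).** For an instance, let $W_0=L_0\cup L_1$. Let $W_{k+1}$ consist of those $w\in W_k$ such that, for every $i$, some $v\in W_k$ with the opposite label has $P_i(v)=P_i(w)$. The *inference depth* is the least $k$ with $W_k=\emptyset$, or infinity if there is none. ∎

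**Theorem 21 (Limits of Inference).**

1. *If $\mathrm{Sol}(\mathcal A)$ is decidable, then every instance solvable in $\mathcal A$ has inference depth at most $\Delta$.*
2. *It is undecidable whether an instance with two monitors has finite inference depth.* ∎

For example, the instance of Example 4 has infinite depth, since passing from $W_k$ to $W_{k+1}$ removes only the shortest word. No decidable flat architecture solves it, whatever its sets of votes.

## 8 Conclusion

We have classified all finite architectures for decentralised enforcement by decidability. In a linked architecture, a fixed family of modal formulas solves every solvable instance, and finitely many trees account for the unsolvable ones. In any other architecture, solvability separates accepting from rejecting Turing machines. In the classical flat setting with two verdicts, a decidable architecture cannot go beyond a bounded depth of inference.

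#### Related Work

The conjunctive architecture is due to Cieslak et al. [2] and to Rudie and Wonham [15]. Prosser et al. [11] and Yoo and Lafortune [19, 20] developed further rules, and Kumar and Takai [5] introduced the inference hierarchy. Takai and Kumar [16] later showed that the level required has no upper bound in general. Theorem 21 adds that the existence of a sufficient level is undecidable, and that the hierarchy subsumes every decidable flat architecture with two verdicts.

Tripakis [17] proved undecidability when monitors may transmit their entire observations. Yin [18] obtained it for one-bit votes under exclusive-or, by a reduction from the word problem for Thue systems. His observation result is a special case of our dichotomy. Ritsuka and Rudie [12] express solvability as the existence of a morphism from an observation graph to a decision graph, and our frames are a variant of this formulation. They use it to compare the power of rules rather than to classify their decidability. That linearly ordered information helps is familiar from distributed synthesis [10]; in our setting, the rule and the order together determine the boundary.

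Our criterion extends one from constraint satisfaction. Larose, Loten and Tardif [6] characterise the finite cores that have finitely many obstructions by the existence of a link between the two projections of their square. These obstructions can be taken to be trees [9]. Cuvelier and Morvan [3, 7] prove that homomorphism from automatic structures to a fixed finite target is decidable exactly in that case. Proposition 16 adapts an idea from this line of work, namely to combine a reachability graph with the square of the target. For flat architectures with freely chosen views, the bare dichotomy could also be assembled from [3, 9]. Our results go further in three respects:

(i) Nested views impose dependencies between observations that the general homomorphism problem lacks. They change the criterion, and we need the construction of Proposition 12 in place of the large-girth argument of [6].

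(ii) Our lower bound holds for all fixed exact views, including those without private actions.

(iii) We identify the decidable total flat rules with two verdicts explicitly, and place them in the inference hierarchy.

#### Future Work

Our lower bound does not cover fixed views that consist of a single action. We have also not determined the complexity of recognising linked architectures, or the optimal size of the synthesised monitors. Finally, it would be useful to extend the classification to rules with memory and to sets of votes that grow with the plant.

## A Proving the Classification

Sections A.1 and A.2 establish the two propositions behind Theorem 11, and Sections A.3 and A.4 those behind Theorem 14. Sections A.5 and A.6 prove the results on flat architectures.

### A.1 Proving Definability

All statements in this subsection concern all frames at once. A value computed pointwise from finitely many definable families is again definable, and we use this without further mention.

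A *bundle* $X$ is a definable family of sets $X_w\subseteq D$. Fix a sort $S$.

- An *$S$-operation* on $X$ is a definable family of maps $g_w:X_w\to X_w$, or of maps $g_w:X_w^2\to X_w$, with the following property for every sort $I\supseteq S$. If $w\equiv_Iv$ and corresponding arguments of $g_w$ and $g_v$ are $\equiv_I$-equivalent, then so are the results. Such operations are closed under composition. We omit the subscript when working at one point.
- An *$S$-section of $X$ at $w$* is a map $t$ on the $\equiv_S$-class of $w$ such that $t(v)\in X_v$, and $v\equiv_Iv'$ implies $t(v)\equiv_It(v')$ for all sorts $I\supseteq S$. It need not be definable.
- An *$S$-selector* for $X$ is a definable family $s_w\in D$ that is an $S$-section at $w$ whenever $X$ has one there.

If $s$ is an $S$-selector, then the points at which $X$ has an $S$-section are defined by
$$[S]\Bigl(s\in X\;\wedge\bigwedge_{I\supseteq S}\;\bigwedge_{x\in D}\bigl(s=x\rightarrow[I]\,(s\equiv_Ix)\bigr)\Bigr).\tag{2}$$

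Let $T\supseteq S$ be a sort. Two binary $S$-operations $g,h$ form a *step of type $T$* if, at every point,

- **(S1)** $g(x,y)\equiv_Ih(x,y)$ for all sorts $I\supseteq S$ with $T\not\subseteq I$, and
- **(S2)** $g(x,y)=h(x,y)$ whenever $x\equiv_Ty$.

An *$S$-chain* is a sequence $\pi_1=h_0,h_1,\dots,h_k=\pi_2$ of binary $S$-operations in which each pair $h_{l-1},h_l$ is a step of some given type $T_l$. By (S2), every $h_l$ satisfies $h_l(x,x)=x$.

**Lemma 22 (Selection).** *Every bundle with an $S$-chain has an $S$-selector.*

We derive Proposition 12 from the lemma before proving it.

**Proof of Proposition 12.** Let $B$ be a reduct on which the projections are connected by moves, and put $X_w=\{x\in B\mid f(x)=\lambda(w)\}$. An $\emptyset$-section of $X$ is a solution of the frame. Conversely, composing a solution with a local map $\mathrm{dom}f\to B$ gives an $\emptyset$-section.

Local maps $B^{(2)}\to B$ restrict to $\emptyset$-operations on $X$, and a move of monitor $i$ is a step of type ${\downarrow}i$. Indeed, if ${\downarrow}i\not\subseteq I$ then no $j\in I$ satisfies $i\preceq j$, which gives (S1). Also, $x\equiv_{{\downarrow}i}y$ implies $x_i=y_i$, which gives (S2). Lemma 22 now provides $s$, and (2) provides $\psi$. ∎

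**Proof of Lemma 22.** Associate with a chain the vector $(\nu_0,\dots,\nu_n)$, where $\nu_j$ counts the steps whose type has $j$ elements. We proceed by lexicographic induction on this vector, for all $X$ and $S$ simultaneously.

**Case $k=0$.** Here $\pi_1=\pi_2$, so each $X_w$ has at most one element. The selector picks that element if it exists, and a fixed tuple otherwise.

**Case $k>0$.** Put $T=T_1$, and write $[x]$ for the $\equiv_T$-class of $x$ in $D$.

*Stage 1: solving the subproblems.* For each class $e$, let $X^e_w=X_w\cap e$. If $x,y\in X^e_w$, then $h_l(x,y)\equiv_Th_l(x,x)=x$. The operations $h_l$ thus restrict to $X^e$, where they form a $T$-chain with types $T\cup T_l$. When $T_l\subseteq T$, the two restrictions in step $l$ are equal by (S2), and we delete that step. All remaining types properly contain $T$. The induction hypothesis therefore gives a $T$-selector $s^e$ for $X^e$.

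Let $E_w$ be the set of classes $e$ for which $X^e$ has a $T$-section at $w$. It is definable by (2), and it is constant on $\equiv_T$-classes of points. Put
$$Y_w=\{x\in X_w\mid[x]\in E_w\}.$$
Every $S$-section $t$ of $X$ takes its values in $Y$, because its restriction to the $\equiv_T$-class of a point $v$ is a $T$-section of $X^{[t(v)]}$.

The bundle $Y$ is closed under each $h_l$. For $x,y\in Y_w$, the map $v\mapsto h_{l,v}(s^{[x]}_v,s^{[y]}_v)$ is a $T$-section at $w$, and its values lie in the class $[h_{l,w}(x,y)]$. Finally, define $\sigma_w(y)=s^{[y]}_w$ for $y\in Y_w$. This is a $T$-operation on $Y$, and $\sigma(y)\equiv_Ty$.

*Stage 2: splitting the first step.* On $Y$, define
$$q_l(x,y)=h_1\bigl(x,\;h_l(\sigma(y),y)\bigr)\qquad(0\le l\le k).$$
Then $q_0(x,y)=h_1(x,\sigma(y))$ and $q_k=h_1$. We have
$$q_l(x,y)\equiv_Ix\quad\text{if }I\supseteq S\text{ and }T\not\subseteq I,\tag{3}$$
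$$q_l(x,y)=x\quad\text{if }x\equiv_Ty.\tag{4}$$
Equation (3) is (S1) for the first step. Equation (4) follows from (S2) for that step, since $h_l(\sigma(y),y)\equiv_Th_l(y,y)=y\equiv_Tx$.

Each $q_l$ is an $S$-operation. The required property holds by composition for $I\supseteq T$, and by (3) for the other sorts $I\supseteq S$.

Moreover, $q_{l-1},q_l$ is a step of type $T\cup T_l$. Condition (S2) follows from (4). For (S1), let $I\supseteq S$ with $T\cup T_l\not\subseteq I$. If $T\not\subseteq I$, use (3). Otherwise $T_l\not\subseteq I$, so $h_{l-1}(\sigma(y),y)\equiv_Ih_l(\sigma(y),y)$, and $h_1$ preserves this equivalence.

If $T_l\subseteq T$, then $\sigma(y)\equiv_{T_l}y$, and (S2) gives $q_{l-1}=q_l$. After deleting these repetitions, the sequence
$$q_0,\;\dots,\;q_k=h_1,\;h_2,\;\dots,\;h_k=\pi_2\tag{5}$$
consists of steps whose types properly contain $T$, followed by steps of types $T_2,\dots,T_k$.

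*Stage 3: shrinking the lists.* For $e\in E_w$, let $\phi^e_w:Y_w\to Y_w$ be the map $x\mapsto h_{1,w}(x,s^e_w)$. Thus $q_0(x,y)=\phi^{[y]}(x)$.

Let $N=|D|!$, and for each set $E$ of classes choose a word $\omega_E\in E^*$ as follows. Up to isomorphism, there are finitely many actions of the monoid $E^*$ on sets with at most $|D|$ elements. For each action, take a word whose induced map has an image of least size. Concatenate these words and raise the result to the power $N$. In every such action, $\omega_E$ induces an idempotent map with an image of least size.

Let $r_w$ be the map induced by $\omega_{E_w}$ when each letter $e$ acts on $Y_w$ as $\phi^e_w$, and put $Z_w=r_w(Y_w)$. Then $r_w$ fixes $Z_w$ pointwise. The image of $r_w\circ\phi^e_w\circ r_w$ lies in $Z_w$ and, by minimality, is no smaller. Hence
$$r_w\circ\phi^e_w\text{ permutes }Z_w\qquad\text{for every }e\in E_w.\tag{6}$$

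The family $r$ is an $S$-operation on $Y$. If $I\supseteq T$ and $w\equiv_Iv$, then $E_w=E_v$ and $s^e_w\equiv_Is^e_v$ for every $e\in E_w$. So the same word is applied at both points, and each of its letters preserves $\equiv_I$. For the other sorts $I\supseteq S$, condition (S1) for the first step gives $r(x)\equiv_Ix$.

It follows that $r$ turns every $S$-section of $X$ into one of $Z$. As $Z_w\subseteq X_w$, any $S$-selector for $Z$ is also one for $X$.

*Stage 4: cancelling the permutation.* On $Z$, put $p(x,y)=r(q_0(x,y))$. By (6), the map $x\mapsto p(x,y)$ is a permutation of $Z_w$, and by (4) it fixes $y$. Let $u(x,y)$ be the result of applying this permutation $N-1$ times to $x$. Then $u$ is an $S$-operation on $Z$ with
$$p(u(x,y),y)=x\qquad\text{and}\qquad u(y,y)=y.$$

For every operation $g$ in (5), define the $S$-operation
$$\widehat g(x,y)=r\bigl(g(u(x,y),y)\bigr)$$
on $Z$. We get $\widehat{q_0}=\pi_1$ and $\widehat{h_k}=\pi_2$. This transformation preserves steps of any type $T'$. Condition (S1) is preserved because $r$ is an $S$-operation. Condition (S2) is preserved because $x\equiv_{T'}y$ implies $u(x,y)\equiv_{T'}u(y,y)=y$.

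We have obtained an $S$-chain on $Z$ in which one step of type $T$ has been replaced by steps of strictly larger types. Its vector is lexicographically smaller, so the induction hypothesis gives an $S$-selector for $Z$, and hence for $X$. ∎

### A.2 Proving Finite Obstructions

**Proof of Proposition 13.** A frame that matches an obstruction is unsolvable. Conversely, take an unsolvable frame and a point $w_0$ in it. Its *unravelling* is the tree whose nodes are the sequences $w_0I_1w_1\cdots I_kw_k$ with $w_{l-1}\equiv_{I_l}w_l$ for all $l$. Such a node has label $\lambda(w_k)$, and the edge to its parent has label $I_k$.

Sending each node to its last point is a match, so it preserves every $\equiv_I$. Also, if the last point of a node is $\equiv_I$-equivalent to $v$, then the node has an $\equiv_I$-equivalent child ending in $v$. By induction on formulas, each node satisfies the same formulas as its last point. In particular, the formula $\psi$ of Proposition 12 fails at the root, so the unravelling is unsolvable.

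Since $D$ is finite, compactness yields a finite set of nodes on which the conditions for a solution cannot be met. Any finite subtree containing these nodes induces the same equivalences on them. It is therefore an obstruction, and it has a match in the original frame.

Now consider the following first-order sentences: the axioms for frames; the statement that $\psi$ fails at some point; and, for each obstruction, the statement that it has no match. We have just shown that they have no common model. By first-order compactness, a finite subset has no model either. Let $\mathcal O$ consist of the obstructions mentioned in that subset. ∎

### A.3 Proving Private Channels

We use the structural Ramsey theorem of Nešetřil and Rödl [8] and of Abramson and Harrington [1]. It concerns finite linearly ordered structures over a finite relational signature, where embeddings preserve and reflect the order and the relations. For all such structures $\mathfrak A,\mathfrak B$ and every finite set of colours, there is a structure $\mathfrak C$ with the following property. For each colouring of the embeddings $\mathfrak A\to\mathfrak C$, some embedding $g:\mathfrak B\to\mathfrak C$ gives the same colour to all composites $\mathfrak A\to\mathfrak B\xrightarrow{g}\mathfrak C$. By iteration, a single $\mathfrak C$ and a single $g$ serve any finite list of structures $\mathfrak A$, each with its own colouring.

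**Proof of Proposition 15.** Order $\Sigma$ linearly, and assign distinct integers $\nu(i,\gamma)\ge2$ to the pairs $(i,\gamma)\in[n]\times\Gamma$. For $U\subseteq\Sigma_i$, the *block* $\beta(i,\gamma,U)$ lists the letters of $\Sigma$ in order. Each letter in $U$ is written $\nu(i,\gamma)$ times, and every other letter once. The block is *full* if $U=\Sigma_i$.

As $|\Sigma|\ge2$, a product of blocks factorises uniquely. We say that it *spells* $\chi\in(\Gamma^\ell)^n$ if its full blocks carry, in order, the pairs
$$(1,\chi_1[1]),\dots,(n,\chi_n[1]),\;\dots,\;(1,\chi_1[\ell]),\dots,(n,\chi_n[\ell]).$$
Let $L_c$ be the set of products that spell a member of $R_c$. These languages are effectively regular and pairwise disjoint.

*From strong solutions to monitors.* Since $|\Sigma_i|\ge2$, monitor $i$ can split its observation into the projections of the blocks. In such a projection, all exponents equal $\nu(i,\gamma)$ exactly when the block is $\beta(i,\gamma,\Sigma_i)$. A finite automaton can thus recover $\chi_i$ letter by letter and run $\mu_i$ on it. This gives a finite-state solution.

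*From monitors to weak solutions.* Let $(m_j)$ be a solution, and fix $\ell$. Take a relation symbol $Q_{i,\xi}$ of arity $|\Sigma_i|$ for every $i\in[n]$ and $\xi\in\Gamma^\ell$. We regard its tuples as indexed by $\Sigma_i$.

For $\chi\in(\Gamma^\ell)^n$, let $\mathfrak A_\chi$ be the following structure on the ordered set $\Sigma$. Each $Q_{i,\chi_i}$ holds only of the increasing enumeration of $\Sigma_i$, and all other relations are empty. Let $\mathfrak A_{\chi,j}$ be its substructure induced on $\Sigma_j$. Because the views are exact, $\mathfrak A_{\chi,j}$ depends only on $j$ and $(\chi_i)_{i\preceq j}$.

Let $\mathfrak B$ be the disjoint union of all the $\mathfrak A_\chi$, placed one after another in the order. Choose $\mathfrak C$ by the Ramsey theorem for $\mathfrak B$ and the structures $\mathfrak A_{\chi,j}$. The list has one entry for each $j$ and each $(\chi_i)_{i\preceq j}$, with colours $D_j$.

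For any map $u$ from $\Sigma$ to the elements of $\mathfrak C$, define the word
$$\mathrm{enc}(u)=\prod_{k=1}^{\ell}\;\prod_{i=1}^{n}\;\prod_{\xi\in\Gamma^\ell}\;\prod_{v\in Q^{\mathfrak C}_{i,\xi}}\beta\bigl(i,\;\xi[k],\;\{a\in\Sigma_i\mid u(a)=v_a\}\bigr),$$
where the two inner products are taken in a fixed order. It has two properties:

(a) The exponents of a letter $a$ depend only on $u(a)$. Hence $P_j(\mathrm{enc}(u))$ depends only on the restriction of $u$ to $\Sigma_j$.

(b) If $u$ embeds $\mathfrak A_\chi$ in $\mathfrak C$, then $\mathrm{enc}(u)$ spells $\chi$. Indeed, a block is full exactly when $v$ is the restriction of $u$ to $\Sigma_i$, and that tuple belongs to $Q^{\mathfrak C}_{i,\xi}$ exactly when $\xi=\chi_i$.

Colour each embedding of $\mathfrak A_{\chi,j}$ in $\mathfrak C$ by $m_j(P_j(\mathrm{enc}(u)))$, where $u$ is any extension of it to $\Sigma$. This is well defined by (a). Let $g:\mathfrak B\to\mathfrak C$ be the embedding given by the Ramsey theorem, and let $u_\chi$ be its restriction to the summand $\mathfrak A_\chi$. Put
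$$\mu(\chi)_j=m_j\bigl(P_j(\mathrm{enc}(u_\chi))\bigr).$$
By the choice of $g$, this value depends only on $j$ and $(\chi_i)_{i\preceq j}$. If $\chi\in R_c$, then $\mathrm{enc}(u_\chi)\in L_c$ by (b), so $f(\mu(\chi))=c$. ∎

### A.4 Proving Separation

**Proof of Proposition 16.** Fix a reduct $B$ of least size and a local map $\rho:\mathrm{dom}f\to B$. For every local $\alpha:B\to B$, the composite $\alpha\circ\rho$ shows that $\alpha(B)$ is a reduct. Thus $\alpha$ is a permutation. Its inverse is a power of $\alpha$, and so is local too.

*The construction.* We may assume that $M$ has a one-way infinite tape and makes at least three steps before halting. A *configuration* is a non-empty word of tape symbols, one of which also carries a state. Write $\kappa\to\kappa'$ if $\kappa'$ results from $\kappa$ by appending a blank and executing one instruction. Each step thus increases the length by one. Halting configurations have no successor, and the initial configuration $\kappa_0$ has length one.

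A *target* is an accepting configuration of length at least four. A *stage* is an $n$-tuple $\tau=(\kappa',\dots,\kappa',\kappa,\dots,\kappa)$ with $\kappa\to\kappa'$, where either part may be empty. No stage contains both $\kappa_0$ and a target.

For $(x,y)\in B^{(2)}$ and a stage $\tau$, define the *message* for monitor $i$ to be the word
$$\begin{cases}x_i&\text{if }x_i=y_i\text{ or }\tau_i=\kappa_0,\\ y_i&\text{if }\tau_i\text{ is a target},\\ x_i\,y_i\,\tau_i&\text{otherwise.}\end{cases}$$
The first two cases agree where they overlap. Let $R_c$ consist of the tuples of messages arising from pairs with verdict $c$, padded with a fresh symbol to any common length. There are finitely many pairs $(x,y)$, and $\kappa\to\kappa'$ is checked by comparing neighbouring positions. The relations $R_c$ are therefore effectively synchronous.

They are also disjoint, because a tuple of messages determines its verdict:

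- If no message contains a configuration, the tuple equals $x$ or $y$.
- If some message contains a configuration of length at most two, then $\tau$ contains no target, and $x$ can be read off.
- If some message contains a longer configuration, then $\tau$ does not contain $\kappa_0$, and $y$ can be read off.

**Case $M$ rejects.** Let $\Theta$ be the set of configurations from which the final configuration of the run is reachable. It is finite, since steps increase length. It contains $\kappa_0$ and no target. By determinism, if $\kappa\to\kappa'$ then $\Theta$ contains both or neither.

Let $\mu_i$ ignore padding, vote $d$ on a one-letter message $d$, and on a message $d\,d'\kappa$ vote $d$ if $\kappa\in\Theta$ and $d'$ otherwise. On all other words it casts a fixed vote. This map is finite-state. The votes form $x$ when the stage lies inside $\Theta$, and $y$ when it lies outside. The family is therefore strongly solvable.

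**Case $M$ accepts.** Let $\kappa_0\to\dots\to\kappa_t$ be the run, so that $\kappa_t$ is a target. Advancing one coordinate at a time gives stages
$$\tau^0=(\kappa_0,\dots,\kappa_0),\quad\tau^1,\quad\dots,\quad\tau^{nt}=(\kappa_t,\dots,\kappa_t).$$
Suppose that the family is weakly solvable, and take the map $\mu$ for $\ell=t+3$. Let $\chi^k(x,y)$ be the tuple of messages for $(x,y)$ and $\tau^k$, padded to length $\ell$, and put
$$g_k(x,y)=\rho\bigl(\mu(\chi^k(x,y))\bigr).$$
For fixed $k$, message $i$ depends only on $x_i$ and $y_i$. Hence $g_k:B^{(2)}\to B$ is local.

Suppose that $\tau^{k-1}$ and $\tau^k$ differ in coordinate $i$. If $x_i=y_i$, the two tuples of messages are equal. If $i\not\preceq j$, they agree on ${\downarrow}j$, and so do their images under $\mu$ and then $\rho$. Thus $g_{k-1}$ and $g_k$ differ by a move of monitor $i$.

At the first stage the messages are the coordinates of $x$, and at the last they are those of $y$. So $g_0(x,y)=\alpha(x)$ and $g_{nt}(x,y)=\alpha(y)$, for the local map $\alpha(x)=g_0(x,x)$. Composing with a local map preserves moves, since $i\not\preceq j$ implies $i\not\preceq j'$ for all $j'\preceq j$. The maps $\alpha^{-1}\circ g_k$ therefore lead from $\pi_1$ to $\pi_2$ by moves. This contradicts the assumption that $\mathcal A$ is not linked. ∎

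### A.5 Proving the Decision List Characterisation

**Proof of Theorem 18.** The last claim follows from the first two and Theorem 8.

*Decision lists are linked.* Take $B=D$, and call the index of the test containing a vote its *position*. Let $x_i\sqcap y_i$ be whichever of the two votes has the smaller position. For $0\le l\le\Delta$, let $h_l(x,y)_i$ be $x_i\sqcap y_i$ if that vote has position at most $l$, and $x_i$ otherwise.

Let $p$ be the least position of a coordinate of $x$ or $y$, so that $c_p=f(x)=f(y)$. If $p>l$, then $h_l(x,y)=x$. If $p\le l$, then the first test passed by $h_l(x,y)$ is test $p$. In both cases the verdict is preserved, so $h_l$ is local.

We have $h_0=\pi_1$, and $h_{l-1},h_l$ differ by a move of monitor $i_l$. The map $h_\Delta$ is symmetric in its arguments. Swapping the arguments and reversing the sequence thus leads on from $h_\Delta$ to $\pi_2$.

*Linked rules extend to decision lists.* Call a non-empty set $Y\subseteq\mathrm{dom}f$ *balanced* if, for every $x\in Y$ and every $i$, some $y\in Y$ has $y_i=x_i$ and $f(y)\ne f(x)$. We claim that a linked rule has no balanced set.

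Consider the frame with two points, labelled $0$ and $1$, which are $\equiv_I$-equivalent exactly when $|I|\le1$. A solution would give both points the same tuple, so there is none. By Proposition 13, some obstruction has a match in this frame.

Given a balanced set $Y$, we could solve this obstruction from the root downwards. The root receives a member of $Y$ with the required verdict; $Y$ contains both verdicts. A child with the same label as its parent receives the same tuple. A child with the other label is joined to its parent by an edge whose sort $I$ has $|I|\le1$. Balancedness then provides a member of $Y$ with the other verdict that agrees with the parent's tuple on $I$. The result is a solution of the obstruction, a contradiction, and the claim follows.

Now start with $Y=\mathrm{dom}f$ and the empty list. While $Y$ is non-empty it is not balanced, so there are $x\in Y$ and $i$ such that all $y\in Y$ with $y_i=x_i$ have verdict $f(x)$. Append the test $(i,x_i,f(x))$ and remove these tuples from $Y$. No pair $(i,x_i)$ is used twice. When $Y$ is empty, append the unused pairs with arbitrary verdicts. The resulting list agrees with $f$ on $\mathrm{dom}f$. ∎

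### A.6 Proving the Limits of Inference

**Proof of Theorem 21(1).** By Theorems 8 and 18, $f$ extends to a decision list. Fix a solution. We show by induction on $l\le\Delta$ that the votes on a word of $W_l$ pass none of the first $l$ tests. The case $l=0$ is vacuous.

Suppose that the votes on $w\in W_l$ pass test $l$. Some $v\in W_{l-1}$ with the opposite label looks the same as $w$ to monitor $i_l$, so the votes on $v$ pass test $l$ as well. By the induction hypothesis, neither word passes an earlier test. Both therefore receive verdict $c_l$, a contradiction. Since every tuple passes some test, $W_\Delta=\emptyset$. ∎

**Proof of Theorem 21(2).** Hooper [4] proved it undecidable whether a deterministic Turing machine has an infinite computation from some state and some, possibly infinite, tape content. By König's lemma, this is equivalent to having arbitrarily long computations from arbitrary configurations. We may assume that the state changes at every step.

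Here a configuration is a finite window of tape containing the head, and $\kappa\Rightarrow\kappa'$ denotes a step that stays within the window. Let $\Sigma_1$ and $\Sigma_2$ be disjoint copies of the configuration alphabet. For configurations of equal length, let $\langle\kappa,\kappa'\rangle$ alternate the letters of $\kappa$, written in $\Sigma_1$, with those of $\kappa'$, written in $\Sigma_2$. The languages
$$L_1=\{\langle\kappa,\kappa\rangle\mid\kappa\text{ a configuration}\},\qquad L_0=\{\langle\kappa',\kappa\rangle\mid\kappa\Rightarrow\kappa'\}$$
are regular and disjoint.

A computation $\kappa_0\Rightarrow\dots\Rightarrow\kappa_k$ gives the sequence of $2k+1$ words
$$\langle\kappa_0,\kappa_0\rangle,\;\langle\kappa_1,\kappa_0\rangle,\;\langle\kappa_1,\kappa_1\rangle,\;\dots,\;\langle\kappa_k,\kappa_k\rangle.$$
Their labels alternate, and consecutive words look the same to monitors 2 and 1 in turn. By induction, a word at distance at least $j$ from both ends lies in $W_j$. Hence $W_k\ne\emptyset$.

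Conversely, if $W_{2k+1}\ne\emptyset$, then $W_{2k}$ contains some $\langle\kappa,\kappa\rangle$. For $k\ge1$, the condition for monitor 2 gives $\langle\kappa',\kappa\rangle\in W_{2k-1}$ with $\kappa\Rightarrow\kappa'$. The condition for monitor 1 then gives $\langle\kappa',\kappa'\rangle\in W_{2k-2}$. Iterating yields a computation of $k$ steps.

The inference depth is therefore infinite exactly when the machine has arbitrarily long computations. ∎
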